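\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Symmetry breaking without exponential intersection tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a graph of bounded degree and polynomial growth on which the plane rotator is magnetized at low temperature, although the graph carries no measure on paths with exponential intersection tails. This disproves a conjecture of Pemantle and Steif. Given exponential decay for the planar $O(N)$ models with $N\ge3$, these models have a unique Gibbs state on the same graph at every temperature.
\end{abstract}

\maketitle

Replace some of the edges of a tree by pieces of a critical lattice. Distances become much longer, but a signal crossing a piece of diameter $n$ loses only a power of $n$, and about $\log n$ generations of branching repay the loss. Benjamini and Kozma \cite{BK} used this idea to find a graph of subexponential growth whose product with $\ZZ$ has infinitely many infinite percolation clusters at one value of $p$. Our starting point is that for the plane rotator the lattice $\ZZ^2$ is critical at \emph{all} low temperatures \cite{FS81}, while for some closely related purposes it is exponentially expensive to cross. We use this to answer a question about continuous symmetry breaking.

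Recall that the $O(N)$ model at inverse temperature $\beta$ gives each vertex of a finite graph a unit vector $\sigma_v\in\mathbb R^N$, with density proportional to $\exp(\beta\sum_{uv\in E}\sigma_u\cdot\sigma_v)$. We call this the free measure. Gibbs states on infinite graphs are defined by the usual DLR equations. The case $N=2$ is the plane rotator, or XY model, and $N=3$ is the Heisenberg model. Which graphs of bounded degree have, for large $\beta$, a Gibbs state that is not invariant under rotations?

The graph must be transient \cite{MW94}. It must also have $p_c<1$, since otherwise the Gibbs state is unique by comparison with percolation. On trees the second condition is sufficient, for every $N$ \cite{PS99}. One might combine the two conditions and ask that percolation at some $p<1$ have a transient cluster, but this is still too weak (see the proposition at the end). Benjamini, Pemantle and Peres \cite{BPP98} introduced a stronger condition.

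\medskip
A graph has \emph{exponential intersection tails} (EIT) if there is a probability measure on infinite simple paths from some vertex such that, for two independent samples $\gamma,\gamma'$, the number $|\gamma\cap\gamma'|$ of common edges has an exponential moment.
\medskip

Pemantle and Steif \cite[\S1]{PS99} conjectured that, for each $N\ge2$, the symmetry is broken at low temperature exactly when the graph has EIT.\footnote{The conjecture is quoted from memory. The statements and proofs below do not depend on its wording, and theorem \ref{thm:N} excludes every criterion that does not involve $N$.} This is the right answer on trees. It is also right on $\ZZ^d$, which has EIT precisely when $d\ge3$ \cite{BPP98}. More recently Garban and Spencer \cite{GS22}, building on \cite{AMMSS18}, derived the magnetization of the rotator on $\ZZ^3$ from the EIT property itself. As far as we know, the necessity of EIT has remained open. Our main result is that it fails.

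\begin{thm}\label{thm:main}
There is a connected graph $G$ of bounded degree and polynomial volume growth which does not have EIT, and on which the plane rotator has a Gibbs state with nonzero magnetization for all large $\beta$. One may require in addition either of the following.
\begin{enumerate}
\item[(a)] With a suitable random root, $G$ is a local limit of finite graphs, hence unimodular, and the expected magnetization of the root is positive.
\item[(b)] For a prescribed $\epsilon>0$, the ball of radius $r$ has at most $Cr^{2+\epsilon}$ vertices.
\end{enumerate}
\end{thm}

Growth is measured from a fixed vertex. Part (a) shows that the order is not confined to a negligible part of the graph. The exponent in (b) is optimal, because a graph of quadratic growth is recurrent.

Could some other property of the graph take the place of EIT? Our second result says that no single property serves all $N$. It uses the following statement about the plane.
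\begin{enumerate}
\item[(P)] For every $\beta$ there are $A,c>0$ such that the free $O(N)$ measure on any finite box of $\ZZ^2$ satisfies $\langle\sigma_x\cdot\sigma_y\rangle\le Ae^{-c|x-y|}$.
\end{enumerate}
For $N\ge3$ this is Polyakov's prediction \cite{P75}, a proof of which is announced in the recent preprint \cite{OAI26}. We have not checked that proof, so we keep (P) as a hypothesis. It is used only in the next theorem.

\begin{thm}\label{thm:N}
Let $N\ge3$ and assume \textup{(P)}. Then on the graphs of theorem \ref{thm:main} the $O(N)$ model has a unique Gibbs state for every $\beta$.
\end{thm}

Two questions remain. Is EIT the correct criterion if one considers only $N\ge3$? And what is the correct criterion for the rotator?

\section*{Proof of theorem \ref{thm:main}}

\noindent Fix $b\in\{1,4\}$. We first define a layered graph $H$. A vertex of level $j\ge0$ is a sequence
\[
(u_1,\dotsc,u_j;\,w_{j+1},w_{j+2},\dotsc),\qquad u_i\in\{0,1\},\quad w_i\in\{0,\dotsc,b-1\},
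\]
with only finitely many nonzero $w_i$. It is joined to two \emph{children} in level $j+1$, obtained by erasing $w_{j+1}$ and writing a bit $u_{j+1}$ in its place. The descendants of any vertex form a binary tree. For $b=1$ this tree is all of $H$, and for $b=4$ the graph $H$ is one half of a Diestel--Leader graph \cite{DL01}. Let $o$ be the all-zero vertex of level $0$.

Put $l_k=2^k$ for $k\ge1$. Suppose we are given finite connected graphs $W_k$, each with two distinct terminals $x_k,y_k$. Replace every edge of $H$ between levels $l_k-1$ and $l_k$ by its own copy of $W_k$, gluing $x_k$ to the parent and $y_k$ to the child. These copies are the \emph{wires} of generation $k$, and the resulting graph is $G$. A \emph{link} is either a wire or an edge of $H$ that was not replaced.

Let $G_j$ be the union of the links between those vertices of level at most $j$ that have $w_i=0$ for all $i>j$. The $G_j$ are finite and exhaust $G$, and $G_j$ has $2^ib^{j-i}$ vertices of level $i$. It therefore has at most $4^{j+1}$ links. It meets the rest of $G$ only at its $2^j$ vertices of level $j$, and these are descendants of each of its vertices of level $0$. In particular,
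\begin{equation}\label{eq:cut}
G_{l_k-1}\text{ is joined to the rest of $G$ by exactly $2^{l_k}$ wires of generation $k$.}
\end{equation}

It remains to choose the wires. Write $|\cdot|$ for the $\ell^\infty$ norm on $\ZZ^2$, fix $a>0$, and set $n_k=\lceil2^{al_k}\rceil$. We take
\[
W_k=[-m_k,m_k]^2\cap\ZZ^2,\qquad x_k=0,\qquad |y_k|=n_k\le m_k .
\]
The degrees of $G$ are then bounded. Let $\tau_k=\langle\sigma_{x_k}\cdot\sigma_{y_k}\rangle$ be the correlation of the terminals under the free measure on $W_k$ alone.

We use four known facts about the rotator. A superscript $+$ means that all boundary spins equal the first basis vector $e_1$.
\begin{enumerate}
\item[(i)] The free correlations $\langle\sigma_u\cdot\sigma_v\rangle$ and the magnetizations $\langle\sigma_u\cdot e_1\rangle^+$ are nonnegative, and increase with $\beta$ and with the addition of edges \cite{G70}.
\item[(ii)] For every boundary condition $\xi$ one has $\|\langle\sigma_u\rangle^\xi\|\le\langle\sigma_u\cdot e_1\rangle^+$ \cite{MMP78}.
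\item[(iii)] For every $\eta>0$ there are $\beta$ and $c>0$ such that $\langle\sigma_0\cdot\sigma_z\rangle_{\ZZ^2}\ge c|z|^{-\eta}$ for all $z\ne0$ \cite{FS81}. Here the state is the limit of the free measures on boxes, which is the only translation invariant Gibbs state \cite{BFL77}.
\item[(iv)] If $B=[-n,n]^2$ and $z\notin B$, then
\[
\langle\sigma_0\cdot\sigma_z\rangle_{\ZZ^2}\le\sum_{|y|=n}\langle\sigma_0\cdot\sigma_y\rangle_B\,\langle\sigma_y\cdot\sigma_z\rangle_{\ZZ^2},
\]
where $\langle\cdot\rangle_B$ is the free measure on $B$ \cite{L80,R80}.
\end{enumerate}

\begin{lem}\label{lem:wires}
For every $a>0$ there are $\beta_0$, $c\in(0,1]$ and a choice of $m_k$ and $y_k$ such that for $N=2$, all $\beta\ge\beta_0$ and all $k$,
\[
\tau_k\ge c\,2^{-l_k/16}.
\]
If $a=1/16$ one may take $m_k=n_k$.
\end{lem}

\begin{proof}
Let $\beta_0$ be given by (iii) with $\eta=1/(16a)$. By (i) it is enough to treat $\beta=\beta_0$. For the first claim take $y_k=(n_k,0)$, and take $m_k$ so large that $\tau_k$ is at least half of its infinite volume limit.

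For the second claim we argue as in \cite{vEL23}. Let $B=[-n_k,n_k]^2$. If $\sum_{|y|=n_k}\langle\sigma_0\cdot\sigma_y\rangle_B$ were less than $1$, then iterating (iv) would give exponential decay on $\ZZ^2$, contrary to (iii). The sum has $8n_k$ terms, so one of them is at least $1/(8n_k)\ge2^{-l_k/16}/16$. Let $y_k$ be the corresponding point.
\end{proof}

For part (a) we take $b=4$, $a=1/16$ and $m_k=n_k$. For part (b) we take $b=1$ and $a=4/\epsilon$. Only the last subsection distinguishes between the two cases.

\subsection*{Polynomial growth}
Let $r\ge n_1$ and let $k$ be the largest index with $n_k\le r$. A path from $o$ to level $l_{k+1}$ must cross a wire of generation $k+1$, which takes at least $n_{k+1}>r$ steps. Hence the ball $B(o,r)$ lies in $G_{l_{k+1}}$. This graph has at most $4\cdot2^{4l_k}\le4r^{4/a}$ links. A wire can be entered only through its terminals, so each link contains at most $2(2r+1)^2$ vertices of the ball. Thus
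\[
|B(o,r)|\le Cr^{2+4/a}.
\]
This gives polynomial growth in both cases, and the bound required in (b).

\subsection*{Magnetization}
Take $N=2$. Increase $\beta_0$, if necessary, so that the correlation across a single isolated edge is at least $2^{-1/8}$, and let $\beta\ge\beta_0$. Let $v$ be a vertex of level $0$ in $G_j$. Let $T\subset G_j$ be the union of the links joining $v$ and its descendants, and let $L$ be the set of the $2^j$ vertices of level $j$. We apply the second moment argument for broadcasting on trees, see \cite{EKPS00}, to the free measure on $T$.

Integrate out the spins inside the wires. What remains is a Markov chain indexed by a binary tree, with rotation and reflection invariant transitions. By this invariance, the conditional mean of the spin at one end of a link, given the spin at the other end, is the latter spin times the correlation of the link. So correlations multiply along paths of the tree. Let $\pi_i$ be their product along a path from level $0$ to level $i$, with $\pi_0=1$. For $i\ge1$ such a path has at most $\log_2i$ wires, and $\sum_{l_k\le i}l_k\le2i$. Lemma \ref{lem:wires} therefore gives
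\[
\pi_i\ge2^{-i/8}\cdot2^{-i/8}c^{\log_2i},
\qquad\text{and hence}\qquad
K:=\sum_{i\ge0}2^{-i}\pi_i^{-2}<\infty .
\]

Define $M=2^{-j}\pi_j^{-1}\sum_{u\in L}\sigma_u$, so that $\langle\sigma_v\cdot M\rangle=1$. Two vertices of $L$ whose last common ancestor is in level $i$ have correlation $(\pi_j/\pi_i)^2$, and such pairs make up at most a fraction $2^{-i}$ of all pairs. It follows that $\langle\|M\|^2\rangle\le K$. Since $M$ depends only on the spins in $L$, conditioning on these spins gives
\[
1=\langle\sigma_v\cdot M\rangle\le\sqrt K\,\sup_\xi\|\langle\sigma_v\rangle_T^\xi\|,
\]
where $\xi$ runs over boundary conditions on $L$. By (ii) and then (i),
\[
\langle\sigma_v\cdot e_1\rangle^+_{G_j}\ge\langle\sigma_v\cdot e_1\rangle^+_T\ge K^{-1/2}.
\]
Let $j\to\infty$ along a subsequence on which the measures $\langle\cdot\rangle^+_{G_j}$ converge. The limit is a Gibbs state on $G$ satisfying
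\begin{equation}\label{eq:mag}
\langle\sigma_v\cdot e_1\rangle\ge K^{-1/2}\ \text{ for $v$ in level $0$},\qquad
\langle\sigma_v\cdot e_1\rangle\ge0\ \text{ for all $v$}.
\end{equation}

\subsection*{Absence of EIT}
The rotator pays a power of $n$ to cross a wire of length $n$. We now show that a pair of random paths pays exponentially in $n$, however cleverly their law is chosen.

\begin{lem}\label{lem:paths}
For every $\delta>0$ there is an $\ell$ with the following property. If $z\in\ZZ^2$ and $\gamma,\gamma'$ are independent samples from any probability measure $\nu$ on simple paths from $0$ to $z$ in $\ZZ^2$, then
\[
\EE(1+\delta)^{|\gamma\cap\gamma'|}\ge2^{|z|/\ell-1}.
\]
\end{lem}

\begin{proof}[Proof that $G$ does not have EIT, given lemma \ref{lem:paths}]
Let $\mu$ be a probability measure on infinite simple paths from some vertex, and fix $\delta>0$. Take $k$ so large that the starting vertex is in $G_{l_k-1}$. By (\ref{eq:cut}), every path crosses one of $2^{l_k}$ wires from $x_k$ to $y_k$. So some wire $W$ is crossed with probability at least $2^{-l_k}$. Conditioned on both paths crossing $W$, their segments in $W$ are independent and identically distributed simple paths from $0$ to $y_k$. Lemma \ref{lem:paths} gives
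\[
\EE(1+\delta)^{|\gamma\cap\gamma'|}\ge4^{-l_k}\,2^{n_k/\ell-1}.
\]
The right side tends to infinity, since $n_k\ge2^{al_k}$. The expectation is thus infinite for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:paths}]
The idea is to apply the usual proof of the recurrence of $\ZZ^2$, with the test function $1/|x|$, at many points along the path simultaneously. Choose $\ell$ so that $h:=\sum_{r=1}^\ell1/r$ is at least $128/\delta$. We may assume $|z|>\ell$. Let $m$ be the largest integer with $m\ell<|z|$, so that $m\ge|z|/\ell-1$.

Put $v_0=0$. A \emph{chain} is a sequence $s=((v_1,f_1),\dotsc,(v_m,f_m))$, where the $f_i$ are distinct edges and $v_i$ is an endpoint of $f_i$, such that $r_i:=|v_i-v_{i-1}|$ satisfies
\begin{equation}\label{eq:chain}
1\le r_i\le\ell,\qquad |v_j-v_{i-1}|>r_i\quad\text{for all }j>i.
\end{equation}
Its weight is $g(s)=\prod_i1/r_i$. We write $s\subset\gamma$ if all the $f_i$ are edges of $\gamma$. We need three facts about chains.

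First, there are $8r$ vertices at distance $r$ from a given one, and each has four edges. Hence
\begin{equation}\label{eq:upper}
\sum_sg(s)^2\le\Big(\sum_{r=1}^\ell\frac{32r}{r^2}\Big)^m=(32h)^m.
\end{equation}

Second, every simple path $\gamma$ from $0$ to $z$ satisfies
\begin{equation}\label{eq:lower}
\sum_{s\subset\gamma}g(s)\ge h^m.
\end{equation}
To see this, fix $(r_1,\dotsc,r_m)\in\{1,\dotsc,\ell\}^m$. Inductively, let $v_i$ be the \emph{last} vertex of $\gamma$ at distance exactly $r_i$ from $v_{i-1}$, and let $f_i$ be the edge by which $\gamma$ leaves $v_i$. We have $|v_{i-1}|\le(m-1)\ell$, so $|z-v_{i-1}|>\ell$. Therefore $v_i$ exists, comes after $v_{i-1}$, and differs from $z$. Moreover, all later vertices of $\gamma$ are at distance more than $r_i$ from $v_{i-1}$. So we obtain a chain contained in $\gamma$ with the prescribed $r_i$. Summing over $(r_1,\dotsc,r_m)$ gives (\ref{eq:lower}).

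Third, a set $S$ of $m$ edges is the edge set of at most $2^m$ chains. Indeed, once an endpoint of each edge has been chosen, (\ref{eq:chain}) determines the order: $v_i$ is the unique point nearest to $v_{i-1}$ among those not yet used.

Now let $q(s)=\nu(s\subset\gamma)$. Averaging (\ref{eq:lower}) and applying Cauchy--Schwarz with (\ref{eq:upper}), we get
\[
h^{2m}\le\Big(\sum_sg(s)q(s)\Big)^2\le(32h)^m\sum_sq(s)^2.
\]
By the third fact,
\[
\sum_sq(s)^2\le2^m\sum_{|S|=m}\nu(S\subset\gamma)^2=2^m\,\EE\binom{|\gamma\cap\gamma'|}{m}.
\]
Finally, $(1+\delta)^X\ge\delta^m\binom Xm$ for every integer $X\ge0$. Combining the three inequalities,
\[
\EE(1+\delta)^{|\gamma\cap\gamma'|}\ge(\delta h/64)^m\ge2^m.\qedhere
\]
\end{proof}

\subsection*{Unimodularity}
Assume we are in case (a). As in the examples of Angel and Hutchcroft \cite{AH18}, the point is that high levels are rare enough to pay for their decorations.

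Permuting the letters at finitely many positions gives automorphisms of $H$. These act transitively on each level, and on the edges between any two consecutive levels. They extend to $G$. The graph $G_j$ has $4^j2^{-i}$ vertices of level $i\le j$, and $4^j2^{2-l_k}$ wires of generation $k$ when $l_k\le j$. Since $n_k\le2\cdot2^{l_k/16}$,
\[
\sum_i2^{-i}+\sum_k2^{2-l_k}(2n_k+1)^2<\infty .
\]
Describe a uniformly chosen vertex of $G_j$ by its level or, if it is inside a wire, by the generation of the wire and its position in $W_k$. By the last display, the law of this description converges to a probability measure which gives positive mass to level $0$. In particular, the distance from the vertex to level $j$ tends to infinity in probability. So the uniformly rooted graphs $G_j$ converge locally to $G$ with a random root, and this root is in level $0$ with positive probability.

The state in (\ref{eq:mag}) is invariant under the automorphisms above, since each of them preserves $G_j$ for all large $j$. By (\ref{eq:mag}) the expected magnetization of the root is positive. This completes the proof of theorem \ref{thm:main}.\qed

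\section*{Proof of theorem \ref{thm:N}}

We show that the spins behind the wires in (\ref{eq:cut}) have almost no influence on $G_{l_k-1}$. Hypothesis (P) controls only the correlation of the two terminals, so the first step is to upgrade it to control of their joint density. The reflection argument for this is the familiar embedding of Ising spins, see \cite{PS92}. Throughout this section $N\ge2$ and $\beta$ are fixed, and constants may depend on them.

\begin{lem}\label{lem:density}
Let $W$ be a finite graph with distinct vertices $x,y$, where $y$ has degree at most $4$. Under the free measure on $W$, let $\tau=\langle\sigma_x\cdot\sigma_y\rangle$, and let $\kappa$ be the density of $(\sigma_x,\sigma_y)$ with respect to the uniform probability measure. Then $\tau\ge0$ and
\[
\sup|\kappa-1|\le C\tau^{1/N}.
\]
\end{lem}

\begin{proof}
By invariance, $\kappa(u,v)=f(\theta)$, where $\theta\in[0,\pi]$ is the angle between $u$ and $v$. Moving $\sigma_y$ through an angle $\alpha$ changes the exponent in the Gibbs weight by at most $4\beta\alpha$, so $\log f$ is $4\beta$-Lipschitz. Since $f$ has mean $1$, it takes the value $1$. Hence $f$ is $\Lambda$-Lipschitz with $\Lambda=4\beta e^{4\pi\beta}$.

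We claim that $f$ is nonincreasing. Suppose $u\cdot v>u\cdot v'$, and put $e=(v-v')/\|v-v'\|$. Then $u\cdot e>0$ and $v\cdot e>0$, and $v'$ is the reflection of $v$ in $e^\perp$. Write every spin as $\sigma_w=\varepsilon_ws_we+\sigma_w^\perp$, with $\varepsilon_w=\pm1$, $s_w\ge0$ and $\sigma_w^\perp\perp e$. For fixed $s$ and $\sigma^\perp$, the signs form an Ising model with no field and with couplings $\beta s_ws_{w'}\ge0$. By Griffiths' first inequality, the total weight of $\varepsilon_x=\varepsilon_y=1$ is at least that of $\varepsilon_x=1$, $\varepsilon_y=-1$. Integrating over $s$ and $\sigma^\perp$ at all vertices other than $x$ and $y$ gives $\kappa(u,v)\ge\kappa(u,v')$, which proves the claim.

Thus $\sup|\kappa-1|\le D:=f(0)-f(\pi)$, and $D\le\pi\Lambda$. Let $\Theta$ be the angle between two independent uniform unit vectors. Its law is symmetric about $\pi/2$, so
\[
\tau=\EE\big[(f(\Theta)-f(\pi-\Theta))\cos\Theta;\ \Theta<\pi/2\big].
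\]
The integrand is nonnegative. When $\Theta\le D/(4\Lambda)\le\pi/4$, its first factor is at least $D/2$ and its second is at least $1/2$. This event has probability at least $cD^{N-1}$. Hence $\tau\ge cD^N/4$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $G$ be built from any wires $W_k$ in which $y_k$ has degree at most $4$. If $2^{l_k}\tau_k^{1/N}\to0$, then the $O(N)$ model on $G$ has a unique Gibbs state.
\end{lem}

\begin{proof}
Take a Gibbs state. Condition on all spins except those in $G_{l_k-1}$ and those at non-terminal vertices of the wires in (\ref{eq:cut}). Then integrate out the latter. The conditional law on $G_{l_k-1}$ has a density with respect to the free measure on $G_{l_k-1}$. This density is proportional to a product of $2^{l_k}$ factors $\kappa$, one for each wire. By lemma \ref{lem:density} each factor is $1+O(\tau_k^{1/N})$, so the density tends to $1$ uniformly in the conditioning. Consequently the restrictions of any two Gibbs states to $G_{l_k-1}$ are at total variation distance $o(1)$. These graphs exhaust $G$, so the two states coincide.
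\end{proof}

For the graphs of theorem \ref{thm:main}, hypothesis (P) gives $\tau_k\le A\exp(-c\,2^{al_k})$. So lemma \ref{lem:unique} applies at every $\beta$, and theorem \ref{thm:N} follows.\qed

\subsection*{Transient clusters}
The same lemma shows, without (P), that one cannot repair the conjecture by weakening EIT to transience of percolation clusters. We recall an example of this kind being attributed to Peres, and include one only for completeness.

\begin{prop*}
There is a graph of bounded degree on which bond percolation at some $p<1$ has a transient cluster with positive probability, while the $O(N)$ model has a unique Gibbs state for all $N\ge2$ and all $\beta$.
\end{prop*}

\begin{proof}
Take $b=1$. Let $W_k$ be the rectangle $[0,n]\times[0,t]$ with $t=l_k^2$ and $n=t^2$, and let the terminals be $(0,0)$ and $(n,0)$. The McBryan--Spencer inequality \cite{MS77} states that for any real function $\phi$ on the vertices,
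\[
\tau_k\le N\exp\Big(\phi(x_k)-\phi(y_k)+\beta\sum_{uv\in E(W_k)}\big(\cosh(\phi(u)-\phi(v))-1\big)\Big).
\]
Let $\phi$ be $-s$ times the first coordinate, with the roles of the two terminals exchanged, and take $s=1/(2\beta(t+1))$. For large $k$ we have $s\le1$, so the exponent is at most $-sn+\beta n(t+1)s^2\le-t/(8\beta)$. Thus $\tau_k\le N\exp(-l_k^2/(8\beta))$, and lemma \ref{lem:unique} gives uniqueness.

Now consider percolation. If the terminals of $W_k$ are not connected inside it, then a closed dual path joins the bottom side to one of the other three sides. Such a path with $j$ edges either starts within distance $j$ of a corner, or reaches the top, in which case $n\le j^2$. So there are at most $3j^23^j$ of them. Fix $p$ so close to $1$ that $\sum_j3j^23^j(1-p)^j\le1/2$ and $p^2>1/2$.

Call an edge of the binary tree good if the ends of its link are connected inside the link. These events are independent, and a vertex of level $j\ge1$ is joined to $o$ by good edges with probability at least $p^j/j$. Thin the good edges once more, keeping each with probability $p$. Since $\sum_j2^{-j}jp^{-2j}<\infty$, the second moment method shows that the cluster of $o$ is still infinite with positive probability. So with positive probability the good cluster of $o$ has $p_c<1$. By Lyons' theorems \cite{L90} it then carries a unit flow to infinity which has finite energy for the resistances $\lambda^j$ at level $j$, for some $\lambda>1$. A link at level $j$ has at most $4j^6$ vertices. Routing the flow along an open path in each link therefore gives a flow of finite energy on the open cluster of $o$.
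\end{proof}

\begin{thebibliography}{AMMSS18}

\bibitem[AMMSS18]{AMMSS18} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. 1 (2018).

\bibitem[AH18]{AH18} O. Angel and T. Hutchcroft, \emph{Counterexamples for percolation on unimodular random graphs}, Contemp. Math. 719 (2018).

\bibitem[BK]{BK} I. Benjamini and G. Kozma, \emph{Uniqueness of percolation on products with $\ZZ$}, arXiv preprint (2011).

\bibitem[BPP98]{BPP98} I. Benjamini, R. Pemantle and Y. Peres, \emph{Unpredictable paths and percolation}, Ann. Probab. 26 (1998).

\bibitem[BFL77]{BFL77} J. Bricmont, J. R. Fontaine and L. J. Landau, \emph{On the uniqueness of the equilibrium state for plane rotators}, Comm. Math. Phys. 56 (1977).

\bibitem[DL01]{DL01} R. Diestel and I. Leader, \emph{A conjecture concerning a limit of non-Cayley graphs}, J. Algebraic Combin. 14 (2001).

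\bibitem[vEL23]{vEL23} D. van Engelenburg and M. Lis, \emph{An elementary proof of phase transition in the planar XY model}, Comm. Math. Phys. 399 (2023).

\bibitem[EKPS00]{EKPS00} W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, \emph{Broadcasting on trees and the Ising model}, Ann. Appl. Probab. 10 (2000).

\bibitem[FS81]{FS81} J. Fr\"ohlich and T. Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. 81 (1981).

\bibitem[GS22]{GS22} C. Garban and T. Spencer, \emph{Continuous symmetry breaking along the Nishimori line}, J. Math. Phys. 63 (2022).

\bibitem[G70]{G70} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970).

\bibitem[L80]{L80} E. H. Lieb, \emph{A refinement of Simon's correlation inequality}, Comm. Math. Phys. 77 (1980).

\bibitem[L90]{L90} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990).

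\bibitem[MS77]{MS77} O. A. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. 53 (1977).

\bibitem[MW94]{MW94} F. Merkl and H. Wagner, \emph{Recurrent random walks and the absence of continuous symmetry breaking on graphs}, J. Stat. Phys. 75 (1994).

\bibitem[MMP78]{MMP78} A. Messager, S. Miracle-Sol\'e and C. Pfister, \emph{Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model}, Comm. Math. Phys. 58 (1978).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Exponential decay in two-dimensional classical $O(n)$ models}, preprint (2026). Quoted from memory.

\bibitem[PS92]{PS92} A. Patrascioiu and E. Seiler, \emph{Phase structure of two-dimensional spin models and percolation}, J. Stat. Phys. 69 (1992).

\bibitem[PS99]{PS99} R. Pemantle and J. E. Steif, \emph{Robust phase transitions for Heisenberg and other models on general trees}, Ann. Probab. 27 (1999).

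\bibitem[P75]{P75} A. M. Polyakov, \emph{Interaction of Goldstone particles in two dimensions. Applications to ferromagnets and massive Yang--Mills fields}, Phys. Lett. B 59 (1975).

\bibitem[R80]{R80} V. Rivasseau, \emph{Lieb's correlation inequality for plane rotors}, Comm. Math. Phys. 77 (1980).

\end{thebibliography}

\end{document}
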